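\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dent}{dent}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Sign}{sign}

\begin{document}

\title[Daugavet points and tensor products with $L_1$-preduals]{Daugavet points and the Daugavet property in projective tensor products with $L_1$-preduals}
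\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a real $L_1$-predual with the Daugavet property. We characterise the Daugavet points of $X\pten Y$ for every Banach space $Y$. If the denting points of $B_Y$ are dense in $S_Y$, for instance if $Y$ is uniformly convex, we prove that $X\pten Y$ has the Daugavet property if and only if $\dim Y\leq2$. For polyhedral $Y$ we give a necessary and sufficient condition which can be checked in finitely many steps. We also determine all pairs of compact spaces for which $C(K)\pten C(L)$ has the Daugavet property. Along the way, the two main theorems of Dantas, Jung and Rueda Zoca on this subject are strengthened to equivalences.
\end{abstract}

\maketitle

\section{Introduction}

The behaviour of the Daugavet property in tensor products has been studied since D.~Werner's survey \cite[Section 6]{W}. Rueda Zoca, Tradacete and Villanueva \cite{RTV} showed that the projective tensor product of two $L_1$-preduals with the Daugavet property retains it. Mart\'in and Rueda Zoca \cite{MR} extended this to spaces with the weak operator Daugavet property (WODP). Recently Hamad proved that the WODP is strictly stronger than the Daugavet property \cite{Ha1}, and that the latter can be lost in a projective tensor square \cite{Ha2}.

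Less is known when $X$ is an $L_1$-predual with the Daugavet property and $Y$ is arbitrary. The space $X\pten Y$ always has the diametral diameter two property \cite{R}. However, $L_\infty\pten Y$ fails the Daugavet property for a certain complex two-dimensional $Y$ \cite{KKW}, and for the real spaces $Y=\ell_p^n$ with $2<p<\infty$ and $n\geq3$ \cite{LLR}. Dantas, Jung and Rueda Zoca \cite{DJR} drew attention to the case of a finite-dimensional $Y$ and began a local study of the problem. A unit vector $z$ is a \emph{Daugavet point} \cite{AHLP} if $\sup_{u\in S}\|z-u\|=2$ for every slice $S$ of the unit ball. It is a \emph{ccs Daugavet point} \cite{MPR} if the same holds for every convex combination of slices. Our subject is the following question.

\begin{center}
\emph{Which points of $X\pten Y$ are Daugavet points, and when are all of them?}
\end{center}

Theorem A of \cite{DJR} says that if $Y$ is separable and uniformly convex and $X\pten Y$ has the Daugavet property, then the isometries are $w^*$-dense in $B_{\mathcal L(Y,X^*)}$. A converse is obtained there when $X$ has the WODP. We begin with a refinement which is an equivalence for every $X$. Let $\dent(Y)$ be the set of denting points of $B_Y$, that is, of points which lie in slices of arbitrarily small diameter. It is all of $S_Y$ when $Y$ is locally uniformly convex.

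\begin{theoremA}
Let $X$ be a Banach space and let $Y$ be separable, with $\dent(Y)$ dense in $S_Y$. Then $X\pten Y$ has the Daugavet property if and only if, for every separable subspace $V$ of $X^*$, the set
\[
\Iso_V:=\{T\in\mathcal L(Y,X^*): \|v+Ty\|=\|v\|+\|y\| \text{ for all } v\in V,\ y\in Y\}
\]
is $w^*$-dense in $B_{\mathcal L(Y,X^*)}$.
\end{theoremA}

The description of Daugavet points requires some notation. A finite family $(w_k)$ in $Y^*$ is \emph{admissible} if $\sum_k|w_k(y)|\leq\|y\|$ for all $y\in Y$. For a seminorm $p$ on $Y^*$ put
\[
N(p):=\sup\Big\{\sum_kp(w_k): (w_k)\text{ admissible}\Big\}.
\]
This is the expression that defines the norm of the free Banach lattice over $Y$ \cite{ART}. For $y\in Y$ and $z\in X\pten Y$ we consider the seminorms $|\delta_y|(w):=|w(y)|$ and $p_z(w):=\|(\id\otimes w)z\|_X$. Given an operator $T:Y\to L_1(\mu)$, let $\|z\|_T$ be the norm of $(\id\otimes T)z$ in $X\pten L_1(\mu)=L_1(\mu,X)$.

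\begin{theoremB}
Let $X$ have the Daugavet property, let $Y$ be any Banach space and let $z\in S_{X\pten Y}$. Say that $z$ satisfies $(D_m)$ if, for all slices $S_1,\dots,S_m$ of $B_Y$,
\[
\sup\big\{N(p_z+|\delta_{y_1}|+\dots+|\delta_{y_m}|): y_i\in S_i\big\}=m+1.
\]
\begin{itemize}
\item[(a)] If $z$ satisfies $(D_1)$, it is a Daugavet point. If it satisfies $(D_m)$ for all $m$, it is a ccs Daugavet point. The latter happens whenever $\|z\|_J=1$ for some isometry $J$ from $Y$ into an $L_1$-space.
\item[(b)] If $X$ is an $L_1$-predual, then $z$ is a Daugavet point if and only if it satisfies $(D_1)$, and a ccs Daugavet point if and only if it satisfies $(D_m)$ for all $m$.
\item[(c)] If $X$ is an $L_1$-predual and $\dent(Y)$ is dense in $S_Y$, then $z$ is a ccs Daugavet point if and only if $\|z\|_J=1$ for some isometry $J$ from $Y$ into an $L_1$-space.
\end{itemize}
\end{theoremB}

Theorem B of \cite{DJR} concerns tensors $z=\sum_{i=1}^n\lambda_ix_i\otimes y_i\in\co(S_X\otimes S_Y)$ with $(x_i)$ isometrically equivalent to the basis of $\ell_1^n$. It states that they are Daugavet points if $X$ is an $L_1$-predual with the Daugavet property and $Y$ embeds isometrically into $X^*$. Such tensors satisfy $\|z\|_J=\sum\lambda_i\|Jy_i\|=1$ for every isometry $J$ into an $L_1$-space. Part (a) therefore gives a stronger conclusion, for every $X$ with the Daugavet property and every subspace $Y$ of an $L_1$-space.

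Our main result decides, for $L_1$-preduals, when the Daugavet property in Theorem A actually occurs. No separability is needed.

\begin{theoremC}
Let $X$ be an $L_1$-predual and let $Y$ be a Banach space.
\begin{itemize}
\item[(a)] If $X$ has the Daugavet property and $\dim Y\leq2$, then $X\pten Y$ has the Daugavet property.
\item[(b)] If $\dent(Y)$ is dense in $S_Y$ and $X\pten Y$ has the Daugavet property, then $X$ has the Daugavet property and $\dim Y\leq2$.
\end{itemize}
\end{theoremC}

Thus the two-dimensional example of \cite{KKW} has no real counterpart. On the other hand, $C[0,1]\pten\ell_2^3$ fails the Daugavet property although $\ell_2^3$, unlike the examples of \cite{LLR}, embeds into $L_1$.

Since the Daugavet property is stable under $\ell_1$-sums, one might guess from Theorem C that a finite-dimensional $Y$ gives the Daugavet property only if it is an $\ell_1$-sum of lines and planes. In Section~\ref{sec:ex} we show that $\ell_\infty^3$ refutes this guess, and we settle the polyhedral case (Theorem~\ref{thm:poly}). As an application, $C(K)\pten C(L)$ has the Daugavet property exactly when one of the two compact spaces has no isolated points, and the other has at most two isolated points or consists of three points. For the remaining spaces $Y$ we have a necessary and sufficient condition which does not involve $X$ (Proposition~\ref{prop:crit}), but no structural description.

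We finish with conventions and known facts. Banach spaces are real, and $X$ and $Y$ are non-zero. Isometries and contractions are linear and need not be onto. A slice of $B_X$ is a non-empty intersection of $B_X$ with an open half-space. We identify $(X\pten Y)^*$ with $\mathcal L(Y,X^*)$ and with the bounded bilinear forms, and refer to \cite{Ry} for tensor products. Note that $N$ is monotone, subadditive and positively homogeneous, and that $N(|\delta_y|)=\|y\|$.

\begin{itemize}
\item[(F1)] If $X$ has the Daugavet property, $E\subseteq X$ is a finite-dimensional subspace and $\eps>0$, then every slice of $B_X$ contains an $x$ with $\|e+tx\|\geq(1-\eps)(\|e\|+|t|)$ for all $e\in E$, $t\in\R$ \cite[Lemma 2.8]{KSSW}.
\item[(F2)] Each of the following is equivalent to the Daugavet property of $Z$: all points of $S_Z$ are Daugavet points; all points of $S_Z$ are ccs Daugavet points; $\sup_{g\in W}\|f+g\|=\|f\|+1$ for every $f\in Z^*$ and every non-empty relatively $w^*$-open $W\subseteq B_{Z^*}$. See \cite{KSSW}, \cite[Lemma 3]{S} and \cite{MPR}.
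\item[(F3)] An infinite-dimensional $L_1$-predual contains every $\ell_\infty^n$ isometrically \cite{Z}. Such copies are $1$-complemented by the Hahn--Banach theorem.
\item[(F4)] An $L_1$-predual $W$ with the Daugavet property has the WODP \cite{RTV,MR}. That is, given a finite set $A\subseteq W$, $g\in B_W$, a slice $S$ of $B_W$ and $\eps>0$, there are $g'\in S$ and $R\in\mathcal L(W)$ with $\|R\|\leq1+\eps$, $\|Rg'-g\|<\eps$ and $\|Ra-a\|<\eps$ for all $a\in A$.
\end{itemize}

\section{The Results}

The proof of Theorem A refines the argument of \cite[Theorem 2.1]{DJR}, which goes back to \cite[Lemma 2.12]{KSSW}. The last assertion of the next lemma also follows from \cite[Proposition 2.11]{DJR}.

\begin{lemma}\label{lem:dense}
Suppose that $X\pten Y$ has the Daugavet property and let $y\in\dent(Y)$. For all $v\in X^*\setminus\{0\}$ and $\eps>0$, the set
\[
U(v,y,\eps):=\{T\in B_{\mathcal L(Y,X^*)}:\|v+Ty\|>\|v\|+1-\eps\}
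\]
is relatively $w^*$-open and $w^*$-dense in $B_{\mathcal L(Y,X^*)}$. Moreover, $X$ has the Daugavet property.
\end{lemma}

\begin{proof}
The set is open because the norm of $X^*$ is $w^*$-lower semicontinuous. Take a slice $S=\{u\in B_Y:y^*(u)>1-\alpha\}$, with $\|y^*\|=1$, which contains $y$ and has diameter less than $\eps/3$. Let $0<\eta<\min\{\eps/3,\alpha\|v\|\}$. By (F2), each non-empty relatively $w^*$-open subset of the ball contains a $T$ with $\|y^*(\cdot)v+T\|>\|v\|+1-\eta$. Choose $u\in B_Y$ with $y^*(u)\geq0$ and
\[
\|y^*(u)v+Tu\|>\|v\|+1-\eta.
\]
Then $(1-y^*(u))\|v\|<\eta$, so $u\in S$ and $\|v+Ty\|>\|v\|+1-2\eta-\eps/3$. Hence $T\in U(v,y,\eps)$.

The map $T\mapsto Ty$ is $w^*$-$w^*$ continuous from $B_{\mathcal L(Y,X^*)}$ onto $B_{X^*}$. So the image of $U(v,y,\eps)$ is $w^*$-dense in $B_{X^*}$, and $X$ has the Daugavet property by (F2).
\end{proof}

\begin{proof}[Proof of Theorem A]
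Assume that $X\pten Y$ has the Daugavet property. We may suppose that $V\neq\{0\}$. Let $(v_i)$ be dense in $V\setminus\{0\}$ and let $(y_j)\subseteq\dent(Y)$ be dense in $S_Y$. By continuity and homogeneity, $\Iso_V=\bigcap_{i,j,n}U(v_i,y_j,1/n)$. This set is dense by Baire's theorem in the $w^*$-compact ball.

Conversely, let $G\in\mathcal L(Y,X^*)$, let $y\in S_Y$, and let $W$ be a non-empty relatively $w^*$-open subset of the ball. Put $V=\Span\{Gy\}$ and take $T\in W\cap\Iso_V$. Then $\|G+T\|\geq\|Gy\|+1$. As $y$ is arbitrary, (F2) applies.
\end{proof}

We turn to Theorem B. The following lemma is a version of the classical relation between the projective norm and the $1$-summing norm.

\begin{lemma}\label{lem:N}
Let $z\in X\pten Y$ and $y_1,\dots,y_m\in Y$, where $m\geq0$.
\begin{itemize}
\item[(a)] $N(p_z+\sum_i|\delta_{y_i}|)=\sup_T\big(\|z\|_T+\sum_i\|Ty_i\|\big)$, where $T$ runs over all contractions from $Y$ into $L_1$-spaces. In particular, $N(p_z)\leq\|z\|$.
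\item[(b)] If $X^*=L_1(\mu)$, then $\langle T,z\rangle\leq\|z\|_T$ for all $T\in\mathcal L(Y,X^*)$. In particular, $N(p_z)=\|z\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a). An admissible family $(w_k)_{k=1}^n$ is the same thing as a contraction $T:Y\to\ell_1^n$, and then $\|z\|_T=\sum_kp_z(w_k)$. This gives one inequality. For the other, let $T:Y\to L_1(\mu)$ be a contraction and $f=(\id\otimes T)z$. For disjoint measurable sets $A_1,\dots,A_n$, the functionals $w_k(y)=\int_{A_k}Ty\,d\mu$ form an admissible family, and $p_z(w_k)=\|\int_{A_k}f\,d\mu\|$. Approximating $f,Ty_1,\dots,Ty_m$ by simple functions built on common sets $A_k$, we make $\sum_k(p_z+\sum_i|\delta_{y_i}|)(w_k)$ as close as we wish to $\|f\|+\sum_i\|Ty_i\|$.

(b). The functional $x\otimes x^*\mapsto x^*(x)$ has norm one on $X\pten X^*$, and its value at $(\id\otimes T)z$ is $\langle T,z\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem B]
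For (a) and (b) we compare $(D_m)$ with the following statement:
\begin{equation}\label{eq:ccs}
\sup_{c\in C}\|z-c\|=2\ \text{ for each convex combination $C$ of $m$ slices of }B_{X\pten Y}.
\end{equation}

(a). Assume $(D_m)$ and fix $0<\eps<1/2$. Let $C=\sum_{i=1}^m\lambda_i\Sigma_i$, where $\Sigma_i=\{u\in B_{X\pten Y}:G_i(u)>\gamma_i\}$. Each $\Sigma_i$ contains a tensor $x_i^0\otimes y_i^0$ with $x_i^0\in B_X$ and $y_i^0\in B_Y$. So $S_i=\{y\in B_Y:G_i(x_i^0,y)>\gamma_i\}$ is a slice. By $(D_m)$, and since $N$ is at most $1$ on each of the $m+1$ seminorms involved, there are $y_i\in S_i$ and an admissible family $(w_k)$ with
\[
\sum_kp_z(w_k)>1-\eps\qquad\text{and}\qquad\sum_k|w_k(y_i)|>1-\eps\quad(1\leq i\leq m).
\]
Take a finite-dimensional $E\subseteq X$ and $z'\in E\otimes Y$ with $\|z-z'\|<\eps$. Then $\sum_kp_{z'}(w_k)>1-2\eps$. Applying (F1) $m$ times, we find $x_i\in B_X$ with $G_i(x_i,y_i)>\gamma_i$ and
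\[
\Big\|e+\sum_it_ix_i\Big\|\geq(1-\eps)\Big(\|e\|+\sum_i|t_i|\Big)\qquad(e\in E,\ t_i\in\R).
\]
Now $c=\sum_i\lambda_ix_i\otimes y_i$ belongs to $C$, and Lemma~\ref{lem:N}(a) gives
\[
\|z'-c\|\geq\sum_k\Big\|(\id\otimes w_k)z'-\sum_i\lambda_iw_k(y_i)x_i\Big\|\geq(1-\eps)(2-3\eps).
\]
This proves \eqref{eq:ccs}. If $\|z\|_J=1$ for an isometry $J$, then every $(D_m)$ holds by Lemma~\ref{lem:N}(a).

(b). Assume \eqref{eq:ccs}, and let $S_i=\{y\in B_Y:y_i^*(y)>1-\alpha_i\}$ with $\|y_i^*\|=1$. Fix $x^*\in S_{X^*}$ and $0<2\eta<\min\{1,\alpha_1,\dots,\alpha_m\}$. There are $z_i\in B_{X\pten Y}$ with
\[
\langle x^*\otimes y_i^*,z_i\rangle>1-\eta\qquad\text{and}\qquad\Big\|z-\frac1m\sum_iz_i\Big\|>2-\frac\eta m.
\]
Let $T\in B_{\mathcal L(Y,X^*)}$ norm the last vector. Then $\langle T,z\rangle>1-\eta$ and $-\langle T,z_i\rangle>1-\eta$ for every $i$. Since $B_{X\pten Y}=\overline{\co}(B_X\otimes B_Y)$, there are $x_i\in B_X$ and $y_i\in B_Y$ with
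\[
x^*(x_i)y_i^*(y_i)-(Ty_i)(x_i)>2-2\eta.
\]
Changing both signs if necessary, we may assume $x^*(x_i)\geq0$. Then $y_i\in S_i$ and $\|Ty_i\|>1-2\eta$. By Lemma~\ref{lem:N}, $N(p_z+\sum_i|\delta_{y_i}|)>(m+1)(1-2\eta)$. Hence $(D_m)$ holds.

(c). Let $z$ be a ccs Daugavet point. Consider the directed set of pairs $\beta=(A,\eps)$, where $A\subseteq\dent(Y)$ is finite and $\eps>0$. Apply (b) to small slices containing the points of $A$. We get a contraction $T_\beta:Y\to\ell_1^{n_\beta}$ with $\|z\|_{T_\beta}>1-\eps$ and $\|T_\beta y\|>1-\eps$ for all $y\in A$.

Let $\mathcal U$ be an ultrafilter containing the order filter. The ultraproduct $\mathcal M$ of the spaces $\ell_1^{n_\beta}$ is an $L_1$-space \cite{He}. The operator $Jy=(T_\beta y)_{\mathcal U}$ preserves the norm on $\dent(Y)$, so it is an isometry. Choose bilinear forms $B_\beta$ of norm at most one with $\langle B_\beta,(\id\otimes T_\beta)z\rangle=\|z\|_{T_\beta}$. The form $B(x,(f_\beta)_{\mathcal U})=\lim_{\mathcal U}B_\beta(x,f_\beta)$ on $X\times\mathcal M$ has norm at most one, and
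\[
\langle B,(\id\otimes J)u\rangle=\lim_{\mathcal U}\langle B_\beta,(\id\otimes T_\beta)u\rangle
\]
for elementary tensors $u$, hence for all $u\in X\pten Y$. Taking $u=z$ gives $\|z\|_J=1$. The converse is contained in (a).
\end{proof}

For Theorem C we need to know how $\|z\|_T$ depends on $T$. Part (a) below is a form of the equimeasurability theorem (see \cite{H}). The idea of (b) is familiar from Blackwell's comparison of dichotomies \cite{B}.

\begin{lemma}\label{lem:unique}
Let $J:Y\to L_1(\nu)$ be an isometry, let $T:Y\to L_1(\mu)$ be a contraction and let $z\in X\pten Y$.
\begin{itemize}
\item[(a)] If $T$ is an isometry, then $\|z\|_T=\|z\|_J$.
\item[(b)] If $\dim Y\leq2$, then $\|z\|_T\leq\|z\|_J$.
\end{itemize}
\end{lemma}

\begin{proof}
By density we may assume that $z=\sum_{i=1}^nx_i\otimes y_i$, with $n=2$ in case (b). Let $H$ be the space of even, continuous, positively homogeneous functions on $\R^n$, with the supremum norm over the Euclidean sphere. The formula $\Lambda_T(f)=\int f(Ty_1,\dots,Ty_n)\,d\mu$ defines a bounded functional on $H$, and $\Lambda_J$ is defined likewise. For $f_\xi=|\langle\cdot,\xi\rangle|$ and $h(t)=\|\sum_it_ix_i\|$ we have
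\[
\Lambda_T(f_\xi)=\Big\|T\sum_i\xi_iy_i\Big\|\leq\Lambda_J(f_\xi),\qquad\Lambda_T(h)=\|z\|_T,\qquad\Lambda_J(h)=\|z\|_J.
\]
In case (a) the inequality is an equality. The functions $f_\xi$ span a dense subspace of $H$, because an even signed measure on the sphere which annihilates all of them is zero \cite[Section 3.5]{Sc}. Thus $\Lambda_T=\Lambda_J$.

In case (b), $h$ is the support function of a symmetric compact convex subset of the plane. Symmetric polygons are sums of segments, so $h$ is a limit in $H$ of finite sums of functions $f_\xi$. Thus $\Lambda_T(h)\leq\Lambda_J(h)$.
\end{proof}

The obstruction in dimension three and higher comes from the Fermat problem for four points. For a Banach space $Z$ and $a_1,\dots,a_4\in Z$ put
\[
\varphi_Z(a_1,\dots,a_4):=\inf_{u\in Z}\sum_{i=1}^4\|a_i-u\|.
\]

\begin{proposition}\label{prop:fermat}
Let $Y$ be a closed subspace of $L_1(\mu)$ such that $\dent(Y)$ is dense in $S_Y$. If $\varphi_Y=\varphi_{L_1(\mu)}$ on $Y^4$, then $\dim Y\leq2$.
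\end{proposition}

\begin{proof}
Let $D=\{y\in Y\setminus\{0\}:y/\|y\|\in\dent(Y)\}$.

\medskip\noindent
\emph{Claim: if $b\in D$, $t_n\in Y$ and $\|b+t_n\|+\|b-t_n\|\to2\|b\|$, then $\dist(t_n,\R b)\to0$.}
\medskip

We may assume that $\|b\|=1$ and $t_n\neq\pm b$. Let $S$ be a slice of $B_Y$ which contains $b$ and has diameter less than $\eta$. Put $\rho_n=\|b+t_n\|+\|b-t_n\|$. The vector $2b/\rho_n$ is a convex combination of the two vectors $(b\pm t_n)/\|b\pm t_n\|$, and it lies in $S$ for large $n$. Then one of these two vectors lies in $S$, which gives $\dist(t_n,\R b)\leq\rho_n\eta$. The Claim follows.

Suppose that $\dim Y\geq3$. The set $\dent(Y)$ is a $G_\delta$ in $S_Y$, so $D$ is a dense $G_\delta$ in $Y$. For $i\neq j$ the map $(a_1,\dots,a_4)\mapsto a_i-a_j$ is continuous and open. The affinely independent quadruples form a non-empty open subset of $Y^4$. By Baire's theorem there are affinely independent $a_1,\dots,a_4\in Y$ with $a_i-a_j\in D$ whenever $i\neq j$.

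Let $m_1\leq m_2\leq m_3\leq m_4$ be the pointwise increasing rearrangement of the functions $a_1,\dots,a_4$. For every $u\in L_1(\mu)$ we have, pointwise,
\[
\sum_i|a_i-u|\geq(m_4-m_1)+(m_3-m_2)+2\dist(u,[m_2,m_3]),
\]
with equality for $u=m_2$. So the hypothesis yields $u_n\in Y$ such that the functions $d_n=\dist(u_n,[m_2,m_3])$ tend to zero in $L_1(\mu)$. We show that $u_n$ approaches the plane through any three of the four points.

Fix distinct $i,j,k$, and put $b=a_j-a_i$, $c=a_k-a_i$ and $v_n=u_n-a_i$. The interval $[m_2,m_3]$ lies between the minimum and the maximum of $a_i,a_j,a_k$. Therefore
\[
|v_n|\leq|b|+|c|+d_n.
\]
Let $r_n\in L_1(\mu)$ be the truncation of $v_n$ to $[-|b|,|b|]$. Then $|r_n|\leq|b|$ and $|v_n-r_n|\leq|c|+d_n$. Testing with $u=r_n$ and using $|s+t|+|s-t|=2\max\{|s|,|t|\}$, we obtain
\[
\varphi_{L_1(\mu)}(b,-b,v_n+c,v_n-c)\leq2\|b\|+2\|c\|+2\|d_n\|.
\]
A second use of the hypothesis gives $t_n\in Y$ such that
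\[
\big(\|b+t_n\|+\|b-t_n\|\big)+\big(\|c+(v_n-t_n)\|+\|c-(v_n-t_n)\|\big)\leq2\|b\|+2\|c\|+o(1).
\]
The two brackets are at least $2\|b\|$ and $2\|c\|$ respectively, so they converge to these values. By the Claim, $\dist(t_n,\R b)\to0$ and $\dist(v_n-t_n,\R c)\to0$. Hence the distance from $u_n$ to the plane through $a_i,a_j,a_k$ tends to zero.

Finally, let $\lambda_1,\dots,\lambda_4$ be continuous affine functions on $Y$ with sum $1$ which extend the barycentric coordinates of $a_1,\dots,a_4$. Each $\lambda_l$ vanishes on one of the four planes. So $\lambda_l(u_n)\to0$ for every $l$, a contradiction.
\end{proof}

From now on we write
\[
s_1=(1,1,1),\quad s_2=(1,-1,-1),\quad s_3=(-1,1,-1),\quad s_4=(-1,-1,1).
\]
The vertices of $B_{\ell_\infty^3}$ are the vectors $\pm s_i$, and $s_1+s_2+s_3+s_4=0$.

\begin{proof}[Proof of Theorem C]
(a). Every space of dimension at most two admits an isometry $J$ into $L_1$ \cite{L}. By Lemmas~\ref{lem:N} and~\ref{lem:unique}(b), $\|z\|=\sup_T\|z\|_T=\|z\|_J$ for every $z$. By Theorem B(a), all unit vectors of $X\pten Y$ are Daugavet points.

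(b). By Lemma~\ref{lem:dense}, $X$ has the Daugavet property, and in particular it is infinite-dimensional. By (F2) and Theorem B(c), every $z\in S_{X\pten Y}$ satisfies $\|z\|_J=1$ for some isometry $J$. By Lemma~\ref{lem:unique}(a), a single $J:Y\to L_1(\mu)$ works for all $z$. Identify $Y$ with $J(Y)$. Then the natural map $X\pten Y\to X\pten L_1(\mu)$ is an isometry. By (F3), so is the natural map $\ell_\infty^3\pten Y\to\ell_\infty^3\pten L_1(\mu)$.

The map $e_i\mapsto s_i$ is a quotient map from $\ell_1^4$ onto $\ell_\infty^3$ with kernel $\R(1,1,1,1)$. The projective norm respects quotients, so
\[
\Big\|\sum_{i=1}^4s_i\otimes a_i\Big\|_{\ell_\infty^3\pten Z}=\varphi_Z(a_1,\dots,a_4)
\]
for every Banach space $Z$. Thus $\varphi_Y=\varphi_{L_1(\mu)}$ on $Y^4$, and Proposition~\ref{prop:fermat} gives $\dim Y\leq2$.
\end{proof}

We close the section with a criterion for arbitrary $Y$. It shows that the answer is the same for all $L_1$-preduals with the Daugavet property. Let $\mathcal P(Y)$ be the set of seminorms $\max_{i\leq n}|\delta_{y_i}|$ with $y_1,\dots,y_n\in Y$. It is closed under sums, since $|\delta_a|+|\delta_b|=\max\{|\delta_{a+b}|,|\delta_{a-b}|\}$.

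\begin{proposition}\label{prop:crit}
Let $X$ be an $L_1$-predual with the Daugavet property. Then $X\pten Y$ has the Daugavet property if and only if
\begin{equation}\label{eq:star}
\sup_{y\in S}N(p+|\delta_y|)=N(p)+1\quad\text{for all $p\in\mathcal P(Y)$ and all slices $S$ of $B_Y$.}\tag{$*$}
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $X\pten Y$ has the Daugavet property. The case $p=0$ is trivial, so let $p=\max_{i\leq n}|\delta_{y_i}|\neq0$. Let $(e_i)$ be the basis of a copy of $\ell_\infty^n$ in $X$, and put $z=\sum_ie_i\otimes y_i$. Then $p_z=p$ and $\|z\|=N(p)$. Given $\eps>0$, condition $(D_1)$ for $z/\|z\|$ provides $y\in S$ and an admissible family with $\sum_kp(w_k)>(1-\eps)N(p)$ and $\sum_k|w_k(y)|>1-\eps$. This gives \eqref{eq:star}.

Conversely, let $z\in E\otimes Y$ have norm one in $X\pten Y$, where $E\subseteq X$ is finite-dimensional. Choose a finite set $\{x_i^*\}\subseteq B_{X^*}$ which is $(1-\eps)$-norming for $E$, and put $y_i=(x_i^*\otimes\id)z$. Then $p=\max_i|\delta_{y_i}|$ satisfies $(1-\eps)p_z\leq p\leq p_z$. So \eqref{eq:star} gives $\sup_{y\in S}N(p_z+|\delta_y|)\geq2-\eps$ for every slice $S$. Thus $z$ is a Daugavet point. Such $z$ are dense in the sphere, and the set of Daugavet points is closed.
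\end{proof}

\section{Polyhedral spaces and spaces of continuous functions}\label{sec:ex}

In this section \emph{polyhedral} means that $Y$ is finite-dimensional and that $B_Y$ has a finite set $E$ of vertices. Every slice contains a vertex, every vertex is denting, and $y\mapsto N(p+|\delta_y|)$ is $1$-Lipschitz. So \eqref{eq:star} amounts to
\begin{equation}\label{eq:vert}
N(p+|\delta_y|)=N(p)+1\qquad(p\in\mathcal P(Y),\ y\in E).
\end{equation}

\begin{definition}
The \emph{contact set} of an admissible family $(w_k)$ of non-zero functionals is $F=\{y\in E:\sum_k|w_k(y)|=1\}$. The family is \emph{rigid} if $F$ spans $Y$ and $F\cap\ker w_k$ spans $\ker w_k$ for every $k$.
\end{definition}

\begin{theorem}\label{thm:poly}
Let $X$ be an $L_1$-predual with the Daugavet property and let $Y$ be polyhedral. Then $X\pten Y$ has the Daugavet property if and only if the contact set of every rigid family is all of $E$.
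\end{theorem}

This is a finite test. Given a spanning set $F\subsetneq E$, choose a functional $w_H$ with kernel $H$ for each hyperplane $H$ spanned by points of $F$. One has to decide whether there are $c_H\geq0$ such that $\sum_Hc_H|w_H(y)|$ equals $1$ on $F$ and is less than $1$ on $E\setminus F$. The proof uses the following lemma.

\begin{lemma}\label{lem:rigid}
Let $(w_k)$ be rigid with contact set $F$, and let $y_0\in Y$. There are $C>0$ and $p\in\mathcal P(Y)$ such that
\[
p+|\delta_{y_0}|\leq C\sum_{y\in F}|\delta_y|\qquad\text{and}\qquad\sum_kp(w_k)\geq C|F|-\sum_k|w_k(y_0)|.
\]
\end{lemma}

\begin{proof}
Put $\sigma_k(y)=\Sign w_k(y)$, with $\Sign0=0$. For $v\in Y^*$ let $d_k(v,y)=|v(y)|-\sigma_k(y)v(y)\geq0$. Suppose that $\sum_{y\in F}d_k(v,y)=0$. Then $v$ vanishes on $F\cap\ker w_k$, so $v=\lambda w_k$. Since $w_k$ is not zero on all of $F$, we get $\lambda\geq0$. Hence $d_k(v,y_0)=0$.

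The conditions $v(y)=0$, $y\in F\cup\{y_0\}$, cut $Y^*$ into finitely many finitely generated cones, on each of which these functions $d_k(\cdot,y)$ are linear. Comparing values at the generators, we find $C>0$ such that $d_k(v,y_0)\leq C\sum_{y\in F}d_k(v,y)$ for all $v$ and $k$. In other words,
\[
v(b_k)+|v(y_0)|\leq C\sum_{y\in F}|v(y)|,\quad\text{where}\quad b_k=C\sum_{y\in F}\sigma_k(y)y-\sigma_k(y_0)y_0.
\]
Applying this to $\pm v$ gives the first inequality for $p=\max_k|\delta_{b_k}|$. The second holds because $\sum_kw_k(b_k)=C|F|-\sum_k|w_k(y_0)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Suppose that the contact set $F$ of a rigid family misses $y_0\in E$. Then $\sum_k|w_k(y_0)|<1$, and Lemma~\ref{lem:rigid} gives $N(p+|\delta_{y_0}|)\leq C|F|<N(p)+1$. So \eqref{eq:vert} fails.

For the converse, fix $p\in\mathcal P(Y)$ and a Euclidean norm $|\cdot|_2$ on $Y^*$. We claim that some admissible family maximises the pair
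\begin{equation}\label{eq:lex}
\Big(\sum_kp(w_k),\ \sum_k|w_k|_2\Big)
\end{equation}
in the lexicographic order. The hyperplanes $v(y)=0$, $y\in E$, cut $Y^*$ into finitely many cones. Fix finitely many non-zero generators for each of them. Write each $w_k$ as a non-negative combination of the generators of a cone containing it, and replace $w_k$ by the summands. This does not change $\sum_k|w_k(y)|$ for $y\in E$, and it decreases neither entry of \eqref{eq:lex}. So it is enough to consider admissible families consisting of one non-negative multiple of each generator. These form a compact set, and the claim follows.

Take a maximising family, discard its zero members, and let $F$ be its contact set. If $F$ did not span $Y$, we could append a small non-zero functional vanishing on $F$, against maximality. If $F\cap\ker w_k$ did not span $\ker w_k$, some $v\notin\R w_k$ would vanish on $F\cap\ker w_k$. Replace $w_k$ by the two functionals $(w_k\pm\eps v)/2$. For small $\eps$, the sums at points of $F$ are unchanged and those at points of $E\setminus F$ stay below $1$. The first entry of \eqref{eq:lex} does not decrease and the second increases, again against maximality.

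Thus the family is rigid, and $F=E$ by hypothesis. Since $\sum_kp(w_k)=N(p)$, we obtain \eqref{eq:vert}.
\end{proof}

\begin{corollary}\label{cor:few}
Let $X$ be an $L_1$-predual with the Daugavet property. If $\dim Y=d$ and $B_Y$ has at most $2d+2$ extreme points, then $X\pten Y$ has the Daugavet property. In particular, $X\pten\ell_\infty^3$ has it.
\end{corollary}

\begin{proof}
Suppose that a rigid family has contact set $F\neq E$. As $F$ is symmetric and spans $Y$, it consists of a basis and its negatives. By rigidity, each $w_k$ is a multiple of a coordinate functional. So $\sum_k|w_k(\cdot)|$ is the $\ell_1$-norm with respect to this basis. By admissibility the remaining vertices belong to $\co(F)$, which is impossible.
\end{proof}

The inequality $\|a+b\|+\|b+c\|+\|a+c\|\leq\|a\|+\|b\|+\|c\|+\|a+b+c\|$ holds in $\R$, hence in $L_1$, and it fails for $s_1,s_2,s_3$. So there is no isometry from $\ell_\infty^3$ into the dual of an $L_1$-predual. Corollary~\ref{cor:few} thus shows that the assumption on denting points cannot be removed from Theorems A, B(c) or C(b), even in dimension three. Separability cannot be removed from Theorem A either. Indeed, $L_1[0,1]\pten\ell_2(\Gamma)$ has the Daugavet property \cite{KSSW}, while $\ell_2(\Gamma)$ does not embed into $L_\infty[0,1]$ for large $\Gamma$.

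Our last result completes the theorem of \cite{RTV}, which covers two compact spaces without isolated points.

\begin{theorem}
Let $K$ and $L$ be non-empty compact Hausdorff spaces. Then $C(K)\pten C(L)$ has the Daugavet property if and only if, after interchanging $K$ and $L$ if necessary, $K$ has no isolated points and $L$ either has at most two isolated points or has exactly three points. In particular, $C[0,1]\pten\ell_\infty^n$ has the Daugavet property if and only if $n\leq3$.
\end{theorem}

\begin{proof}
Suppose that both spaces have isolated points. The corresponding rank-one projections have the form $P=(\id+U)/2$ and $Q=(\id+V)/2$, with $U$ and $V$ isometries. Expanding $P\otimes Q$ gives $\|\id-P\otimes Q\|\leq3/2$, so the Daugavet property fails. We may therefore assume that $K$ has no isolated points and, by \cite{RTV}, that $L$ has at least one. It remains to decide when $Y=C(L)$ satisfies \eqref{eq:star}. If $|L|=3$, it does by Corollary~\ref{cor:few}. Three cases are left.

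\medskip\noindent
\emph{Case 1: $L$ has $d\in\{1,2\}$ isolated points.} Since $\ell_\infty^d$ is isometric to $\ell_1^d$, we have $Y=\ell_1^d\oplus_\infty W$, where $W$ is zero or has the WODP. Let $p=\max_i|\delta_{y_i}|$, let $S$ be a slice of $B_Y$ and let $\eta>0$. There is a vertex $a$ of $B_{\ell_1^d}$ for which $S'=\{g\in B_W:a+g\in S\}$ is non-empty. Let $a^*\in Y^*$ satisfy $a^*(a)=1$ and vanish on $W$ and on the vertices other than $\pm a$.

Take an admissible family with $\sum_kp(w_k)>N(p)-\eta$. Put $\theta=\sup_{g\in B_W}\sum_k|w_k(a+g)|$ and append $(1-\theta)a^*$ to the family. The new family is admissible, as one checks at the points $a'+g$ with $a'$ a vertex and $g\in B_W$. The associated contraction $T:Y\to\ell_1^n$ satisfies $\|T(a+g)\|>1-\eta$ for some $g\in B_W$. If $W$ is zero, this proves \eqref{eq:star}.

Otherwise apply (F4) to $g$, to $S'$ and to the $W$-components of the $y_i$. We get $g'\in S'$ and a contraction $T'=(1+\eps)^{-1}T\circ(\id\oplus R)$. For small $\eps$, the vectors $T'y_i$ and $T'(a+g')$ are as close as we wish to $Ty_i$ and $T(a+g)$. Hence $N(p+|\delta_{a+g'}|)>N(p)+1-2\eta$, and \eqref{eq:star} holds.

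\medskip\noindent
\emph{Case 2: $|L|=4$.} Let $t_0,\dots,t_3$ be the coordinates of $\ell_\infty^4$ in the basis $h_0=(1,1,1,1)$, $h_1=(1,1,-1,-1)$, $h_2=(1,-1,1,-1)$, $h_3=(1,-1,-1,1)$. The vertices are the vectors $\pm h_j$ and the vectors $\frac12\sum_j\sigma_jh_j$ with signs $\sigma_j$ of product $-1$. Consider the seven functionals
\[
\tfrac12t_0,\qquad\tfrac14(t_i\pm t_j)\quad(1\leq i<j\leq3).
\]
The sum of their moduli is $\frac12|t_0|+\frac12\sum_{1\leq i<j\leq3}\max\{|t_i|,|t_j|\}$. It equals $\frac12$ at $\pm h_0$ and $1$ at all other vertices. The kernel of $t_0$ is spanned by $h_1,h_2,h_3$. If $\{i,j,l\}=\{1,2,3\}$, the kernel of $t_i\pm t_j$ is spanned by $h_l$ and two vertices of the second kind which differ exactly in $\sigma_0$ and $\sigma_l$. So the family is rigid, and \eqref{eq:star} fails by Theorem~\ref{thm:poly}.

\medskip\noindent
\emph{Case 3: $|L|\geq5$ and $L$ has at least three isolated points.} Now $Y=\ell_\infty^3\oplus_\infty W$, where $W$ contains a $1$-complemented copy of $\ell_\infty^2\cong\ell_1^2$ with $\ell_1$-basis $g_1,g_2$. Let $t_1,t_2,t_3,r_1,r_2$ be the coordinates of $Y_1=\Span\{s_1,s_2,s_3,g_1,g_2\}$. Let $(w_k)$ consist of the twelve functionals
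\[
\tfrac1{10}(t_i-t_j+\sigma r_l)\qquad(1\leq i<j\leq3,\ l\in\{1,2\},\ \sigma=\pm1).
\]
At a vertex $\pm s_i\pm g_l$ of $B_{Y_1}$, the sum of their moduli is $1$ if $i\leq3$ and $3/5$ if $i=4$. If $\{i,j,h\}=\{1,2,3\}$, the kernel of $t_i-t_j+\sigma r_l$ is spanned by the contact points $s_i-\sigma g_l$, $s_j+\sigma g_l$ and $s_h\pm g_{3-l}$. So the family is rigid in $Y_1$. All its members vanish at $s_4$, and Lemma~\ref{lem:rigid} gives $p\in\mathcal P(Y_1)$ and $C>0$ with
\[
p+|\delta_{s_4}|\leq C\sum_{y\in F}|\delta_y|,\qquad\sum_kp(w_k)\geq C|F|.
\]
We regard these seminorms as defined on $Y^*$, and extend the $w_k$ to $Y$ by a norm-one projection onto $Y_1$. Put $p'=\frac12\max_{i\leq3}|\delta_{s_i}|$. Then $\sum_kp'(w_k)=3/5$, so $N(p+p')\geq C|F|+3/5$. For every $g\in B_W$,
\[
p'+|\delta_g|\leq\frac12\sum_{i=1}^3\max\{|\delta_{s_i}|,|\delta_g|\}=\frac14\sum_{i=1}^3\big(|\delta_{s_i+g}|+|\delta_{s_i-g}|\big).
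\]
Consequently,
\[
N(p+p'+|\delta_{s_4+g}|)\leq C|F|+\frac32\leq N(p+p')+\frac9{10}\qquad(g\in B_W).
\]
There is a slice of $B_Y$ all of whose points have their first component within $1/20$ of $s_4$. Condition \eqref{eq:star} fails for this slice and the seminorm $p+p'$.
\end{proof}

\end{document}
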